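\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Identifiability of $\Lambda$-coalescents from equilibrium allele frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Der and Plotkin \cite{DP} asked whether the equilibrium distribution of allele frequencies determines the measure $\Lambda$ that governs reproduction in a population, and found one mutation rate at which it does not. We answer the question for every irreducible mutation matrix on finitely many alleles: the answer is yes, except for two alleles with equal mutation rates. In the exceptional model it is no at every rate, and each $\Beta(2-\alpha,\alpha)$-coalescent with $1\leq\alpha<2$ shares its equilibrium with an infinite-dimensional family of other coalescents. Wright's $\Beta(\theta,\theta)$ distribution characterizes the Kingman coalescent if and only if $\theta<1$.
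\end{abstract}

\section{Introduction}

A $\Lambda$-coalescent describes the ancestry of a sample from a large population in which one individual can be the parent of a substantial part of the next generation. It is specified by a finite measure $\Lambda$ on $[0,1]$. While $b$ lineages remain, every group of $l\geq2$ of them merges at rate
$$
\int_{[0,1]}u^{l-2}(1-u)^{b-l}\Lambda(du).
$$
These processes go back to Pitman \cite{Pitman} and Sagitov \cite{Sagitov}. The choice $\Lambda=\delta_0$ gives the Kingman coalescent, and $\Lambda=\delta_1$ gives a star-shaped tree. The standard family in applications is $\Lambda=\Beta(2-\alpha,\alpha)$ with $1\leq\alpha<2$, which Schweinsberg \cite{Sch03} derived from heavy-tailed offspring numbers. The case $\alpha=1$ is the Bolthausen--Sznitman coalescent.

Suppose that each individual carries one of $d\geq2$ alleles, and that alleles mutate along lineages according to an irreducible rate matrix $Q=(q_{ij})$. The vector of allele frequencies then has an equilibrium distribution $\mu_{\Lambda,Q}$. This distribution is all that can be learned from independent copies of the population, each observed once. Multiplying $\Lambda$ and $Q$ by the same constant only changes the unit of time, so we always take $\Lambda$ to be a probability measure. Does $\mu_{\Lambda,Q}$ determine $\Lambda$?

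Der and Plotkin \cite{DP} raised this question for two alleles. They proved that the mutation rates can always be recovered. They also noticed that for $q_{12}=q_{21}=1/2$ both $\delta_0$ and $\delta_1$ lead to the uniform distribution, so that $\Lambda$ cannot always be recovered. Koskela, Jenkins and Span\`o \cite{KJS} returned to this example, showed that a sample of size $n$ depends on $\Lambda$ only through its first $n-2$ moments, and obtained identifiability and consistency from time series. There are positive results for mutation models in which every mutation is new: see Spence, Kamm and Song \cite{SKS} for the site frequency spectrum, and M\"ohle \cite{Mohle} and Dong et al.\ \cite{DGP} for the recursion that ties $\Lambda$ to the allelic partition. With recurrent mutation the families in a sample are hidden, since different families can carry the same allele. To our knowledge it has remained open for which $Q$ the equilibrium determines $\Lambda$, and whether the example in \cite{DP} is an isolated coincidence.

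We settle this for all $Q$. The map $\Lambda\mapsto\mu_{\Lambda,Q}$ is injective unless $d=2$ and $q_{12}=q_{21}$, and in that case it is never injective. The failure affects every member of the standard Beta family at every mutation rate, and it is severe enough that the equilibrium does not reveal whether the coalescent comes down from infinity.

The paper is arranged as follows. Section \ref{sec:eq} recalls the population process and the equations satisfied by its equilibrium. In Section \ref{sec:samples} we recover the moments of $\Lambda$ one at a time from samples of growing size, and we also treat an unknown $Q$. Section \ref{sec:sym} turns the exceptional model into a question about symmetry of a multiplicative convolution, which is enough to deal with the Kingman coalescent. For the Beta family we have no formula for the equilibrium, and Section \ref{sec:beta} supplies the regularity that takes its place. Section \ref{sec:common} uses this to construct coalescents with a common equilibrium.

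\section{The population in equilibrium}\label{sec:eq}

Frequencies are row vectors $x$ in the simplex with vertices $e_1,\dots,e_d$. For a polynomial $F$ and $0<u\leq1$, let
$$
A_uF(x):=u^{-2}\sum_{i=1}^dx_i\big[F(x+u(e_i-x))-F(x)\big].
$$
On the simplex this is a polynomial in $u$, which also defines $A_0F$. For a finite signed measure $\Delta$ on $[0,1]$, put $A_\Delta:=\int A_u\,\Delta(du)$. The frequencies evolve as the $\Lambda$-Fleming--Viot process, whose generator is
$$
LF(x):=xQ\cdot\nabla F(x)+A_\Lambda F(x).
$$
Let $p$ be the stationary distribution of $Q$. The following is standard, see Donnelly and Kurtz \cite{DK}, Bertoin and Le Gall \cite{BLG} and the summary in \cite{KJS}.

\begin{proposition}\label{known}
The process has a unique stationary distribution $\mu=\mu_{\Lambda,Q}$. It is the only probability measure on the simplex with $\mu(LF)=0$ for all polynomials $F$. Let $X$ have law $\mu$, and let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $X$, given $X$. Then $(\xi_1,\dots,\xi_n)$ is distributed as the alleles at the leaves of a $\Lambda$-coalescent tree with $n$ leaves, when the root receives an allele from $p$ and alleles evolve along the branches according to $Q$.
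\end{proposition}

The equations $\mu(LF)=0$ have only one solution because they determine the moments recursively. The matrix to be inverted at order $n\geq2$ is the total merger rate of $n$ lineages minus the generator of $n$ independent copies of the mutation chain.

We note three consequences. First, for $\mu=\mu_{\Lambda,Q}$,
\begin{equation}\label{criterion}
\mu_{\Lambda',Q}=\mu\quad\Longleftrightarrow\quad\mu(A_{\Lambda'-\Lambda}F)=0\text{ for all polynomials }F.
\end{equation}
Second, every value of $(\xi_1,\dots,\xi_n)$ has positive probability, since $Q$ is irreducible and the external branches have positive length.

Third, suppose that mutation is parent independent, meaning that at some constant rate the allele is replaced by a fresh draw from $p$. This is always so when $d=2$. Continue the ancestral line beyond the root, and say that two leaves belong to the same \emph{family} if they have the same most recent replacement. This is the allelic partition of \cite{Mohle,DGP}. Given the partition, the families receive independent alleles from $p$. With positive probability all leaves lie in different families.

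\section{Recovering $\Lambda$ from samples}\label{sec:samples}

Write $m_j:=\int u^j\Lambda(du)$, so that $m_0=1$, and let
$$
V:=e_{\xi_1}-X.
$$
If $F$ is homogeneous of degree $n\geq2$, then Taylor's formula shows that $A_uF(x)$ has degree at most $n-2$ in $u$, and that the coefficient of $u^{n-2}$ is $\sum_ix_iF(e_i-x)$. Moreover, on the simplex all the coefficients are polynomials in $x$ of degree at most $n$. Indeed, $F(x+u(e_i-x))$ equals $(1-u)^nF(x)$ plus terms of lower degree in $x$, and $\sum_ix_i=1$. Thus $\mu(LF)=0$ takes the form
\begin{equation}\label{triangular}
\mu(xQ\cdot\nabla F)+\sum_{j=0}^{n-3}m_jc_j(F)+m_{n-2}\,EF(V)=0,
\end{equation}
where $\mu(xQ\cdot\nabla F)$, $c_j(F)$ and $EF(V)$ depend only on $Q$ and the law of $(\xi_1,\dots,\xi_n)$. We can solve for $m_{n-2}$ provided its coefficient is nonzero. Let us call $Q$ \emph{exceptional} if $d=2$ and $q_{12}=q_{21}$.

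\begin{lemma}\label{nonzero}
If $Q$ is not exceptional, then for every $n\geq2$ there is a homogeneous polynomial $F$ of degree $n$ with $EF(V)\neq0$.
\end{lemma}

\pf For even $n$, take $F(v)=v_1^n$. We have $V_1\neq0$ when $0<X_1<1$, and this has positive probability because $EX_1X_2>0$.

For odd $n$ and $d\geq3$, take $F(v)=v_1^{n-2}v_2(v_3+\dots+v_d)$. Divide the alleles into the groups $\{1\}$, $\{2\}$ and $\{3,\dots,d\}$. The sum of the coordinates of $V$ over a group is nonnegative for the group that contains $\xi_1$, and nonpositive for the other two. The product of the three sums is therefore nonnegative, and since $n-3$ is even, $F(V)\geq0$. The inequality is strict when $X_1X_2X_3>0$, which has positive probability.

For odd $n$ and $d=2$, take $F(v)=v_1^n$, so that
$$
EF(V)=E[X_1X_2^n]-E[X_2X_1^n].
$$
Each term is the probability that, in a sample of size $n+1$, the first individual has one allele and all the others have the other. This requires the event $B$ that the first individual is alone in its family. If $K$ is the number of families among the remaining $n$ individuals, then
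$$
EF(V)=p_1p_2\,E\big[(p_2^{K-1}-p_1^{K-1});B\big].
$$
Since $p_1\neq p_2$, the integrand has constant sign, and it is nonzero on the event $B\cap\{K=n\}$, which has positive probability.\qed

\begin{theorem}\label{positive}
Suppose that $Q$ is not exceptional, and let $n\geq2$. Two probability measures $\Lambda$ and $\Lambda'$ give the same law of $(\xi_1,\dots,\xi_n)$ if and only if their moments of orders up to $n-2$ agree. In particular, $\mu_{\Lambda,Q}=\mu_{\Lambda',Q}$ implies $\Lambda=\Lambda'$.
\end{theorem}

\pf The merger rates of at most $n$ lineages are linear combinations of $m_0,\dots,m_{n-2}$. This gives the ``if'' part, as observed in \cite{KJS}. Conversely, the law of a sample of size $n$ determines the laws of all smaller samples. By Lemma \ref{nonzero}, equation \eqref{triangular} in degrees $3,\dots,n$ then yields $m_1,\dots,m_{n-2}$ in turn. A measure on $[0,1]$ is determined by its moments.\qed

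Generators are compared in a similar way by Astoquillca et al.\ \cite{AGS}, to distinguish stationary measures of the broadcast voter model. The special role of two equally likely colors is also familiar from the divide and color models of Steif and Tykesson \cite{ST}.

It is usually unnecessary to know $Q$ in advance. For $d=2$ every $Q$ is reversible, and case (b) below is then the result of \cite{DP} on mutation rates.

\begin{theorem}\label{unknownQ}
Suppose that $\mu_{\Lambda,Q}=\mu_{\Lambda',Q'}$. Then $Q=Q'$ in each of the following cases:
\begin{itemize}
\item[(a)] $Q'$ is a multiple of $Q$;
\item[(b)] $Q$ and $Q'$ are both reversible;
\item[(c)] $d\geq3$, and $Q$ lies outside a Lebesgue null set that depends only on $\Lambda$.
\end{itemize}
\end{theorem}

\pf The equilibrium determines $p=EX$, and hence the matrices $D:=\operatorname{diag}(p)$ and $M:=(EX_iX_j)$. The equations of degree two read
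$$
Q^TM+MQ=M-D,
$$
and the same holds for $Q'$. Since $M\neq D$, this proves (a). The displayed equation has only one solution $M$, because all eigenvalues of $Q-\frac12I$ have negative real part. For reversible $Q$, substitution shows that the solution is $D(I-2Q)^{-1}$. Then $Q=\frac12(I-M^{-1}D)$, which proves (b).

For (c), put $R:=Q-Q'$ and $t:=m_1-m_1'$. The rows of $R$ sum to zero. Subtracting the two sets of equations, we get for homogeneous $F$
$$
\mu(xR\cdot\nabla F)=0\quad(\deg F\leq2),\qquad\mu(xR\cdot\nabla F)+t\,EF(V)=0\quad(\deg F=3).
$$
This is a linear system for $(R,t)$. For fixed $\Lambda$ its coefficients are rational functions of $Q$. It suffices to find one $Q$ for which the only solution is zero, since some maximal minor is then nonzero for almost every $Q$.

Take $Q$ parent independent. Let $a$ and $b$ be the probabilities that two, respectively three, given individuals lie in a single family. Then $c:=1-3a+2b$ is the probability that three individuals lie in different families, and $a,b,c>0$. For a function $f$ on the alleles with $p(f)=0$, viewed as a column vector,
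$$
E(Xf)^2=a\,p(f^2),\qquad E(Xf)^3=b\,p(f^3),\qquad E(Vf)^3=c\,p(f^3).
$$
The system thus gives $pR=0$ and, by polarization, $p(fRf)=0$ and $3b\,p(f^2Rf)=-tc\,p(f^3)$ for all such $f$. So $e^{sR}f$ stays bounded for $s\in\R$, while $p((e^{sR}f)^3)=e^{-stc/b}p(f^3)$. As $d\geq3$, there is an $f$ with $p(f)=0$ and $p(f^3)\neq0$, and hence $t=0$. Now $p(f^2Rf)=0$, and this remains true when a constant is added to $f$. The polynomial $\sum_{i,j}p_iR_{ij}f_i^2f_j$ therefore vanishes identically, and $R=0$.\qed

\section{Two alleles with symmetric mutation}\label{sec:sym}

From now on $d=2$ and $q_{12}=q_{21}=\theta/2$ with $\theta>0$. We let $x\in[0,1]$ be the frequency of the first allele and write $\mu_{\Lambda,\theta}$ for the equilibrium. The generator is
$$
LF(x)=\tfrac\theta2(1-2x)F'(x)+A_\Lambda F(x),
$$
and by approximation $\mu(LF)=0$ holds for all $F\in C^2[0,1]$. By uniqueness, $\mu$ is symmetric about $1/2$. So is the nonzero measure
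$$
\rho(dx):=x(1-x)\mu(dx).
$$
Note that $EV_1^n=0$ for all odd $n$, so the argument of Section \ref{sec:samples} breaks down at every other step.

We have $A_0F=\frac12x(1-x)F''$, and differentiation of $u^2A_uF$ in $u$ gives
\begin{equation}\label{Au}
A_uF(x)=\frac{x(1-x)}{u^2}\int_0^u\big[F'(v+(1-v)x)-F'((1-v)x)\big]dv.
\end{equation}
For a finite signed measure $\Delta$ on $(0,1]$, define its \emph{tail} by
$$
k(w):=\int_{[1-w,1]}u^{-2}\Delta(du),\qquad0\leq w<1.
$$
Fubini's theorem yields
\begin{equation}\label{tail}
A_\Delta F(x)=x(1-x)\int_0^1k(w)\big[F'(1-w+wx)-F'(wx)\big]dw,
\end{equation}
which is a form of the representation of Griffiths \cite{Griffiths}. If $k$ is bounded, then the symmetry of $\rho$ gives
\begin{equation}\label{flux}
\mu(A_\Delta F)=\int_0^1F'(y)\big[J(1-y)-J(y)\big]dy,\qquad J(y):=\int_{(y,1]}k(y/x)\frac{\rho(dx)}x.
\end{equation}
We write $J=k*\rho$ for this multiplicative convolution. By \eqref{criterion}, such a perturbation $\Delta$ of $\Lambda$ leaves the equilibrium unchanged exactly when $k*\rho$ is symmetric about $1/2$.

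Wright \cite{Wright} found that $\mu_{\delta_0,\theta}=\Beta(\theta,\theta)$. We can now say when this law singles out the Kingman coalescent. We read $\Beta(3,0)$ as $\delta_1$, so that the case $\theta=1$ below is the example of \cite{DP}.

\begin{theorem}\label{wright}
If $\theta<1$, then $\mu_{\Lambda,\theta}=\Beta(\theta,\theta)$ only for $\Lambda=\delta_0$. If $\theta\geq1$, then $\mu_{\Lambda,\theta}=\Beta(\theta,\theta)$ also for $\Lambda=\Beta(3,\theta-1)$.
\end{theorem}

\pf Let $\mu=\Beta(\theta,\theta)$, with density $\varphi(y)=Cy^{\theta-1}(1-y)^{\theta-1}$.

For $\theta\geq1$, the tail of $\Lambda=\Beta(3,\theta-1)$ is $k(w)=\frac12\theta(\theta+1)w^{\theta-1}$. Hence
$$
J(y)=\tfrac12\theta(\theta+1)Cy^{\theta-1}\int_y^1(1-x)^\theta dx=\tfrac\theta2(1-y)^2\varphi(y),
$$
and $J(y)-J(1-y)=\frac\theta2(1-2y)\varphi(y)$. By \eqref{flux}, $\mu(LF)=0$ for all $F$.

For $\theta<1$, let $F_n(x)=x^n$ with $n\geq2$, and put $r_n(u):=\mu(A_uF_n)/\mu(A_0F_n)$. The denominator is $\binom n2\int x^{n-2}\rho(dx)$, which is of order $n^{1-\theta}$ and tends to infinity. Since $0\leq A_uF_n\leq u^{-2}$, we have $r_n(u)\to0$ for every $u>0$, uniformly for $u\geq1/2$. For $u\leq1/2$, the bracket in \eqref{Au} is at most $vn^2((1+x)/2)^{n-2}$, so
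$$
\mu(A_uF_n)\leq\frac{n^2}2\int\Big(\frac{1+x}2\Big)^{n-2}\rho(dx)=O(n^{1-\theta}).
$$
The functions $r_n$ are therefore uniformly bounded, and they converge to the indicator of $\{0\}$. If $\mu_{\Lambda,\theta}=\mu$, then $\int r_n\,d\Lambda=1$ by \eqref{criterion}, and dominated convergence gives $\Lambda(\{0\})=1$.\qed

For any $\Lambda$, the equilibrium does determine the large reproduction events once the small ones are known.

\begin{lemma}\label{half}
Suppose that $\mu_{\Lambda,\theta}=\mu_{\Lambda',\theta}$, that $\Lambda$ and $\Lambda'$ agree on $[0,\frac12)$, and that $\int_{[1/2,1]}u^{-2}(\Lambda'-\Lambda)(du)=0$. Then $\Lambda=\Lambda'$.
\end{lemma}

\pf The tail $k$ of $\Lambda'-\Lambda$ is bounded and vanishes on $[\frac12,1)$. So $J=k*\rho$ vanishes there too, and being symmetric, it vanishes almost everywhere. Since $\int y^nJ(y)dy=\int w^nk(w)dw\int x^n\rho(dx)$, all moments of $k$ are zero. As $k$ is right-continuous, $k=0$.\qed

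\section{The equilibrium for Beta-coalescents}\label{sec:beta}

In this section $\Lambda=\Beta(2-\alpha,\alpha)$ with $1\leq\alpha<2$. Its tail is
$$
k(w)=c_\alpha\Big(\frac w{1-w}\Big)^\alpha,\qquad c_\alpha:=\frac1{\Gamma(2-\alpha)\Gamma(1+\alpha)}.
$$
Okada and Hallatschek \cite{OH} used scaling arguments to describe the shape of the equilibrium. We need its behavior at the boundary, together with bounds on all derivatives. For $\gamma\in\R$, let $\A^\gamma$ be the class of smooth functions $f$ on $(0,\frac14]$ such that $(y\frac d{dy})^jf(y)=O(y^\gamma)$ for every $j\geq0$. We refer to the best constants in these bounds as the seminorms of $f$.

The first lemma rests on an equation for generalized Stieltjes transforms. Such transforms were used by Handa \cite{Handa} for Beta-type processes with a different mutation mechanism.

\begin{lemma}\label{smooth}
The measure $\rho$ has a density, also denoted by $\rho$, which is smooth on $(0,1)$ and belongs to $\A^0$.
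\end{lemma}

\pf Put $\beta:=\alpha-1\in[0,1)$. For $z\in\C\setminus(-\infty,1]$ and $j\geq1$, define with principal branches
\begin{gather*}
G(z):=\int\frac{\rho(dx)}{z-x},\qquad W_j(z):=(-1)^j\Gamma(j+1+\beta)\int\frac{\rho(dx)}{(z-x)^{j+1+\beta}},\\
\psi(z):=\int_0^1(z-t)^{\beta-1}dt,\qquad\ell(z):=\frac{z-\frac12}{z(z-1)},\qquad\ell_1(z):=\frac{2z-1}{4z^2(z-1)^2}.
\end{gather*}
Then $W_j'=W_{j+1}$. Also $\psi(z)=(z^\beta-(z-1)^\beta)/\beta$ if $\beta>0$, and $\psi(z)=\log z-\log(z-1)$ if $\beta=0$.

\emph{Step 1: an equation for $G$.} For $z>0$, $x<z$ and $|\alpha|<1$, Euler's integral gives
$$
\int_0^1\Big(\frac w{1-w}\Big)^\alpha\frac{dw}{(z-wx)^2}=\Gamma(1+\alpha)\Gamma(1-\alpha)\frac{z^{\alpha-1}}{(z-x)^{1+\alpha}}.
$$
For $z>1$, subtract this from the same identity at $(z-1,x-1)$. The difference continues analytically to $-1<\alpha<2$. By \eqref{tail}, for $F'(x)=(z-x)^{-2}$ we get
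$$
A_\Lambda F(x)=x(1-x)\psi(z)(z-x)^{-2-\beta}.
$$
Using $\int x\,\mu(dx)=\frac12$, one checks that
$$
\int\frac{x-\frac12}{z-x}\,\mu(dx)=\frac1{4z(z-1)}-\ell(z)G(z).
$$
The mutation term of $\mu(LF)$ is $\theta$ times the derivative of this expression. With $\kappa:=\theta\Gamma(2+\beta)$, the equation $\mu(LF)=0$ becomes
\begin{equation}\label{stieltjes}
\psi W_1+\kappa\ell G'=-\kappa(\ell'G+\ell_1).
\end{equation}
By analyticity this also holds in the upper half-plane.

\emph{Step 2: rays from the real axis.} Let $\omega:=e^{3\pi i/4}$, $0<y\leq\frac34$ and $0<\varepsilon\leq\frac14$. Consider the ray $z(r):=1-y+r\omega$, $r>0$, and put $r_1:=\varepsilon y$. For $r\geq r_1$ and $x\in[0,1]$ we have $|z(r)-x|\geq r/\sqrt2$, and hence $1-x\leq C_\varepsilon|z(r)-x|$. Since $\rho(dx)\leq(1-x)\mu(dx)$,
\begin{equation}\label{far}
|G^{(j)}(z(r))|\leq C_{j,\varepsilon}r^{-j},\qquad|W_j(z(r))|\leq C_{j,\varepsilon}r^{-j-\beta},\qquad r\geq r_1,
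\end{equation}
where $j=0$ is allowed in the first bound. For $0<r_0<r_1$, let
$$
\|g\|^2:=\frac1{r_1}\int_{r_0}^{r_1}|g(z(r))|^2dr.
$$
We claim that for all sufficiently small $\varepsilon$ and all $j\geq1$,
\begin{equation}\label{key}
\|G^{(j)}\|\leq C_{j,\varepsilon}y^{-j}+C_j\sum_{i<j}y^{i-j}\|G^{(i)}\|.
\end{equation}
Here and below, constants do not depend on $y$ or $r_0$, and they depend on $\varepsilon$ only where this is indicated.

\emph{Step 3: proof of \eqref{key} for $\beta=0$.} Now $W_1=G'$. For small $\varepsilon$ we have $|\psi+\kappa\ell|\geq c/y$ on the segment $r\leq r_1$. Indeed, $\ell$ dominates $\psi$ near $z=1$, while on the upper side of the interval $(0,1)$ the function $\ell$ is real and $\operatorname{Im}\psi=-\pi$. So \eqref{stieltjes} reads $G'=aG+a_0$, where the $i$th derivatives of $a$ and $a_0$ are $O(y^{-1-i})$. Differentiating $j-1$ times gives \eqref{key}.

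\emph{Step 4: proof of \eqref{key} for $0<\beta<1$.} The function $\psi$ is continuous on the closed upper half-plane. It has no zeros there, because its integrand takes values in a sector of opening less than $\pi$. Put $\zeta:=\kappa\ell/\psi$. Dividing \eqref{stieltjes} by $\psi$ and differentiating $j-1$ times, we obtain for $r\leq r_1$
\begin{equation}\label{fj}
W_j+\zeta G^{(j)}=f_j,\qquad|f_j|\leq C_j\Big(y^{-1-j}+\sum_{i<j}y^{i-1-j}|G^{(i)}|\Big).
\end{equation}
The beta integral gives
$$
G^{(j)}(z)=\frac{\omega^\beta}{\Gamma(\beta)}\int_0^\infty t^{\beta-1}W_j(z+t\omega)dt.
$$
Regard all functions as functions of $r\in(r_0,r_1)$. Splitting the integral at $r_1$ and using \eqref{far}, we get
\begin{equation}\label{hj}
G^{(j)}=\omega^\beta\I W_j+h_j,\qquad|h_j|\leq C_{j,\varepsilon}y^{-j},
\end{equation}
where
$$
\I g(r):=\frac1{\Gamma(\beta)}\int_r^{r_1}(t-r)^{\beta-1}g(t)dt.
$$
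It is enough to prove
\begin{equation}\label{resolvent}
\|G^{(j)}\|\leq C\big(y\|f_j\|+\|h_j\|\big).
\end{equation}

If $g$ is extended by zero, then $\I$ acts as convolution with a kernel whose Fourier transform has argument $\pm\pi\beta/2$. By Plancherel's theorem, $\langle\I g,g\rangle$ lies in the sector $|\arg|\leq\pi\beta/2$ for bounded $g$. With $\omega_0:=e^{-i\pi(1-\beta)/2}$ we thus have $\re(\omega_0\langle\I g,g\rangle)\geq0$.

Next, $(z-1)\zeta(z)\to\kappa\beta/2>0$ as $z\to1$, and $\arg(z(r)-1)=\pi+O(\varepsilon)$ for $r\leq r_1$. So there is a $y_*>0$ such that, for $y\leq y_*$ and small $\varepsilon$, the number $\omega_0\omega^{-\beta}/\zeta$ has modulus of order $y$ and argument within $\pi\beta/8$ of $\pi/2-\pi\beta/4$. Its real part is then at least $cy$. By \eqref{fj} and \eqref{hj},
$$
\frac{\omega^{-\beta}}\zeta W_j+\I W_j=\omega^{-\beta}\Big(\frac{f_j}\zeta-h_j\Big).
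$$
Multiply by $\omega_0$, take the inner product with $W_j$, and take real parts. This gives $y\|W_j\|\leq C(y\|f_j\|+\|h_j\|)$. As $G^{(j)}=(f_j-W_j)/\zeta$, we have \eqref{resolvent} for $y\leq y_*$.

For $y>y_*$ the function $\zeta$ is bounded, and $\I$ has norm at most $\varepsilon^\beta/\Gamma(1+\beta)$. For small $\varepsilon$, \eqref{resolvent} then follows from $G^{(j)}=\omega^\beta\I(f_j-\zeta G^{(j)})+h_j$.

\emph{Step 5: conclusion.} By \eqref{far} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\sup_{r_0\leq r\leq r_1}|G^{(j)}(z(r))|\leq C_{j,\varepsilon}y^{-j}+\varepsilon y\|G^{(j+1)}\|.
\end{equation}
Inserting the case $j=0$ into \eqref{key} gives $\|G'\|\leq C_\varepsilon y^{-1}+C_1\varepsilon\|G'\|$. The norms are finite because $r_0>0$. Fix $\varepsilon$ with $C_1\varepsilon\leq\frac12$. Then $\|G'\|=O(y^{-1})$ and $\|G\|=O(1)$, and induction in \eqref{key} gives $\|G^{(j)}\|=O(y^{-j})$ for every $j$. By \eqref{far} and \eqref{sup}, and since $r_0$ is arbitrary,
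$$
|G^{(j)}(1-y+r\omega)|\leq C_jy^{-j}\qquad\text{for all }r>0.
$$
By Stieltjes inversion, the functions $x\mapsto-\pi^{-1}\operatorname{Im}G(x+r\omega)$ converge weakly to $\rho$ as $r\to0$. Hence $\rho$ has a smooth density on $(\frac14,1)$, with $|\rho^{(j)}(1-y)|\leq C_jy^{-j}$. The lemma follows by symmetry, since $\rho$ has no mass at $0$ or $1$.\qed

\begin{lemma}\label{boundary}
There are $c>0$ and $\tau\in(0,1)$ such that $\rho(y)-cy^{\alpha+1}\in\A^{\alpha+1+\tau}$.
\end{lemma}

\pf Set $\rho=0$ outside $(0,1)$. Taking $F'\in C_c^\infty(0,1)$ in $\mu(LF)=0$, and using \eqref{tail} and Lemma \ref{smooth}, we find
$$
\frac{\theta(1-2y)}{2y(1-y)}\rho(y)=\Phi_1(y)+\Phi_2(y),
$$
where
\begin{align*}
\Phi_1(y)&:=\int_0^1k(w)\big[\rho(y/w)-\rho(y)\big]\frac{dw}w,\\
\Phi_2(y)&:=\int_0^1k(w)\Big[\rho(y)-\rho\Big(1-\frac{1-y}w\Big)\Big]\frac{dw}w.
\end{align*}
Both brackets are bounded and are $O(1-w)$, locally uniformly in $y\in(0,1)$, so the integrals converge absolutely. Put $\sigma:=1-\alpha/2$, and assume that $\rho\in\A^\gamma$ for some $0\leq\gamma<\alpha+1$.

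In $\Phi_2$, substitute $1-(1-y)/w=ty$ for $w>1-y$. This gives
$$
\Phi_2(y)=c_\alpha(1-y)^\alpha y^{1-\alpha}\int_0^1\frac{\rho(y)-\rho(ty)}{(1-t)^\alpha(1-ty)}dt+\rho(y)\int_0^{1-y}k(w)\frac{dw}w.
$$
Since $y\frac d{dy}$ commutes with dilations, the seminorms of $\rho(y)-\rho(ty)$ in $\A^\gamma$ are $O(1-t)$. The first integral is therefore in $\A^\gamma$. Both $y^{1-\alpha}$ and the last integral are in $\A^{\sigma-1}$, so $\Phi_2\in\A^{\gamma+\sigma-1}$.

In $\Phi_1$, write $k(w)=c_\alpha w^\alpha+k_1(w)$, where $k_1(w)=O(w^{\alpha+1}(1-w)^{-\alpha})$. The first part contributes
$$
c_\alpha y^\alpha\int_y^1x^{-\alpha-1}\rho(x)dx-\frac{c_\alpha}\alpha\rho(y).
$$
The contribution of $k_1$ is in $\A^\gamma$. To see this, use a smooth cutoff to write $\rho=\rho_0+\rho_1$, with $\rho_0$ vanishing beyond $\frac23$ and $\rho_1$ vanishing below $\frac13$. The seminorms of $\rho_0(y/w)-\rho_0(y)$ in $\A^\gamma$ are $O((1-w)w^{-\gamma})$, which is integrable against $k_1(w)dw/w$. The part $\rho_1$ contributes $\int_{1/3}^1k_1(y/x)\rho_1(x)dx/x$, which is in $\A^{\alpha+1}$.

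We have shown that if $\rho\in\A^\gamma$ with $0\leq\gamma<\alpha+1$, then
\begin{equation}\label{bootstrap}
\rho(y)-\frac{2c_\alpha(1-y)}{\theta(1-2y)}\,y^{\alpha+1}\int_y^1x^{-\alpha-1}\rho(x)dx\in\A^{\gamma+\sigma}.
\end{equation}
For $\gamma\neq\alpha$ the subtracted term is in $\A^{\min(\gamma+1,\alpha+1)}$, and so $\rho\in\A^{\min(\gamma+\sigma,\alpha+1)}$. We start from $\gamma=0$ and lower $\gamma$ slightly should it equal $\alpha$. After finitely many steps, $\rho\in\A^{\alpha+1}$. The subtracted term then differs from $cy^{\alpha+1}$ by an element of $\A^{\alpha+2}$, where
$$
c:=\frac{2c_\alpha}\theta\int_0^1x^{-\alpha-1}\rho(x)dx>0.
$$
A last use of \eqref{bootstrap}, with $\gamma=\alpha+1-\sigma/2$, proves the lemma with $\tau=\sigma/2$.\qed

\section{Coalescents with a common equilibrium}\label{sec:common}

We want to choose a symmetric function $J$ and solve $k*\rho=J$. The Mellin transform $\hat f(s):=\int_0^\infty y^{s-1}f(y)dy$ turns this into division by $\hat\rho$. The zeros of $\hat\rho$ are the obstacle, and the boundary behavior found above leaves only finitely many of them.

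\begin{lemma}\label{deconv}
Suppose that $\rho$ has a smooth density on $(0,1)$, and that $\rho(y)-cy^{b+1}\in\A^{b+1+\tau}$ for some $b,c>0$ and $0<\tau\leq1$. Let $0<\eta<\frac12$. Consider the signed measures $\Delta=a\delta_0+g(u)du$ such that
$$
g=0\text{ on }[0,\tfrac12-\eta],\qquad g(u)=O((1-u)^{b-1})\text{ on }(0,1),\qquad\int_0^1u^{-2}g(u)du=0,
$$
and $\mu(A_\Delta F)=0$ for all polynomials $F$. Those with $a=0$ form an infinite-dimensional vector space, and there is one with $a=1$.
\end{lemma}

\pf Fix $\gamma\in(b,b+\tau)$, and let $H$ be the half-plane $\re s\geq-\gamma$. The function $\hat\rho(s)=\int_0^\infty e^{-st}\rho(e^{-t})dt$ is analytic for $\re s>-b-1$. Write
$$
\rho(e^{-t})=ct^{b+1}e^{-(b+2)t}+h(t).
$$
By the symmetry of $\rho$, we have $h^{(j)}(t)=O(t^{b+1+\tau-j})$ as $t\to0$. Also $h^{(j)}(t)=O(e^{-(b+1)t})$ as $t\to\infty$. Split the Laplace transform of $h$ at $t=1/|s|$, and integrate by parts more than $b+2+\tau$ times in the second piece. This gives
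$$
\hat\rho(s)=c\,\Gamma(b+2)(s+b+2)^{-b-2}+O(|s|^{-b-2-\tau}),\qquad s\in H,\ |s|\to\infty.
$$
Thus $|\hat\rho(s)|$ is of exact order $|s|^{-b-2}$ for large $s\in H$, and $\hat\rho$ has finitely many zeros $s_i$ in $H$, with multiplicities $n_i$. None of them is real, as $\rho\geq0$.

Put $w_1:=\frac12+\eta$. Choose a smooth $\chi$ that vanishes on $[w_1,\infty)$ and satisfies $\chi(y)+\chi(1-y)=1$. Let
$$
J:=-\tfrac a2\chi\rho'+J_0,
$$
where $J_0\in C_c^\infty(\frac12-\eta,\frac12+\eta)$ is symmetric about $\frac12$. Since $\rho'$ is antisymmetric,
\begin{equation}\label{anti}
J(1-y)-J(y)=\tfrac a2\rho'(y),\qquad0<y<1.
\end{equation}
The function $bJ-yJ'$ is smooth on $(0,\infty)$, vanishes beyond $w_1$, and belongs to $\A^{b+\tau}$. Its Mellin transform is $(s+b)\hat J(s)$. So $\hat J$ extends to $\re s>-b-\tau$ with at most a simple pole at $-b$. By integration by parts, $\hat J(s)=O(|s|^{-N}w_1^{\re s})$ for large $s\in H$ and every $N$.

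We next choose $J_0$ so that $\hat J$ vanishes to order $n_i$ at each $s_i$. These are finitely many linear conditions, and we check that they are independent on complex-valued $J_0$. Otherwise some nontrivial linear combination $P$ of the functions $y^{s_i-1}(\log y)^l$, $l<n_i$, is orthogonal to every symmetric $J_0$. Then $P(y)=-P(1-y)$ near $\frac12$, and by analyticity on all of $(0,1)$. It follows that $P$ has a convergent Taylor series $\sum_nP_ny^n$ at zero. But $P$ is annihilated by $q(y\frac d{dy})$, where $q(t):=\prod_i(t+1-s_i)^{n_i}$ has no real roots. So $q(n)P_n=0$ forces $P=0$, a contradiction. The conditions can therefore be met for every real $a$. The zeros come in conjugate pairs, so we may take $J_0$ real. For $a=0$ the admissible $J_0$ form an infinite-dimensional space.

For such a $J$, the quotient $\hat J/\hat\rho$ has no singularity in $H$ other than a possible simple pole at $-b$, and it obeys the same bounds as $\hat J$ for large $s$. Define the smooth real function
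$$
k(w):=\frac1{2\pi i}\int_{\re s=0}\frac{\hat J(s)}{\hat\rho(s)}w^{-s}ds,\qquad w>0.
$$
Moving the contour to the right shows that $k(w)=0$ for $w\geq w_1$. Moving it to $\re s=-\gamma$ shows that $k(w)=O(w^b)$ and $k'(w)=O(w^{b-1})$ as $w\to0$. By Mellin inversion, $\hat k\hat\rho=\hat J$ on the imaginary axis, and hence $k*\rho=J$.

Let $g(u):=u^2k'(1-u)$. The measure $g(u)du$ has tail $k$, and $g$ has the three stated properties. By \eqref{flux} and \eqref{anti},
$$
\mu(A_\Delta F)=\frac a2\int_0^1F''\rho\,dy+\frac a2\int_0^1F'\rho'\,dy=0.
$$
Finally, for $a=0$ the linear map $J_0\mapsto g$ is injective, because $J_0=k*\rho$.\qed

\begin{theorem}\label{beta}
Let $\theta>0$, $0<\eta<\frac12$ and $\Lambda=\Beta(2-\alpha,\alpha)$ with $1\leq\alpha<2$. The probability measures $\Lambda'$ that satisfy $\mu_{\Lambda',\theta}=\mu_{\Lambda,\theta}$ and agree with $\Lambda$ on $[0,\frac12-\eta]$ form an infinite-dimensional convex set. There is also a probability measure $\Lambda'$ with $\mu_{\Lambda',\theta}=\mu_{\Lambda,\theta}$, with an atom at $0$ and no other atom. Both statements hold as well for $\Lambda=\Beta(3,\theta-1)$ when $\theta>1$.
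\end{theorem}

\pf Lemma \ref{deconv} applies with $b=\alpha$, by Lemmas \ref{smooth} and \ref{boundary}. For $\Lambda=\Beta(3,\theta-1)$ it applies with $b=\theta-1$, by Theorem \ref{wright}. In both cases the density of $\Lambda$ is at least a constant times $(1-u)^{b-1}$ on $[\frac12-\eta,1)$. So if $\Delta$ is one of the measures in Lemma \ref{deconv} with $a\in\{0,1\}$, then $\Lambda':=\Lambda+\varepsilon\Delta$ is nonnegative for small $\varepsilon>0$. For $F(x)=x^2$ we have $A_uF=x(1-x)$ for all $u$, so $\mu(A_\Delta F)=0$ shows that $\Delta$ has total mass zero. Thus $\Lambda'$ is a probability measure, and it has the same equilibrium as $\Lambda$ by \eqref{criterion}. Convexity also follows from \eqref{criterion}.\qed

Lemma \ref{half} shows that the point $\frac12$ in this construction is sharp. Together, Theorems \ref{positive} and \ref{beta} answer the question of the introduction.

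\begin{theorem}\label{main}
Let $Q$ be an irreducible mutation matrix on $d\geq2$ alleles. The map $\Lambda\mapsto\mu_{\Lambda,Q}$ is injective on the probability measures on $[0,1]$ if and only if $d\geq3$, or $d=2$ and $q_{12}\neq q_{21}$.
\end{theorem}

Two examples show how different the confounded models can be. The Bolthausen--Sznitman coalescent stays infinite, whereas a $\Lambda'$-coalescent with an atom at $0$ and none at $1$ comes down from infinity \cite{Pitman,Sch00}. By Theorem \ref{beta}, for every $\theta>0$ there is a coalescent of the second kind with the same equilibrium as the first.

For the other example, take $\theta=2$. The Wright--Fisher diffusion has continuous paths and the equilibrium density $6x(1-x)$. By Theorem \ref{wright}, the same density is the equilibrium of a population with no diffusion at all, in which, at rate $3$, one individual replaces a uniformly distributed fraction of the population. No number of independent samples can separate the two. If the mutation rates are made unequal, however slightly, then by Theorem \ref{positive} the laws of samples of size three already differ.

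\begin{remark}
Theorem \ref{main} classifies the mutation matrices. For exceptional $Q$ we have not classified the individual measures $\Lambda$ that are determined by their equilibrium. Theorems \ref{wright} and \ref{beta} decide this for the Kingman coalescent and for $\Beta(2-\alpha,\alpha)$ with $1\leq\alpha<2$, and they show that both answers occur. We also do not know whether the null set in Theorem \ref{unknownQ}(c) can be taken empty. Finally, all our results concern the law of the frequencies. A single population observed once does not allow consistent estimation of $\Lambda$, see \cite{KJS}.
\end{remark}

\end{document}
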